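# Sharp bounds for the Lempel–Ziv ensemble in sample-wise lossy compression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merhav proposed drawing a rate-distortion codebook from the distribution proportional to $2^{-LZ(y)}$, and proved a converse and an achievability theorem for it. We sharpen both. Against codes that know the source's type of order $\ell$, the optimal slack in the converse is $\Theta(n\ell/\log n)$, and we find its leading constant for $1\ll\ell\ll\log n$. The optimal achievability overhead is $\frac32\log n+\frac32\log\log n+O(1)$, in place of $(2+\epsilon)\log n$. We extend the converse to distortion measures with memory. We also prove that the ensemble can beat the most LZ-compressible reproduction by a linear number of bits.

## 1. Setting and previous results

Logarithms are to base 2. The source and reproduction alphabets $\mathcal X,\mathcal Y$ have fixed sizes $J,K\ge2$, and $\kappa=\log K$. Throughout, $n$ is large. Implied constants depend only on $J,K$ unless stated otherwise. "Almost all" means a fraction $1-o(1)$, and $h_2$ is the binary entropy function.

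For a distortion function $d$ and level $D$, put $S(x)=\{y\in\mathcal Y^n:d(x,y)\le nD\}$, assumed nonempty. A *code* for $T\subseteq\mathcal X^n$ maps each $x\in T$ to a binary string of length $L(x)$, from which a decoder recovers a member of $S(x)$. It may depend on $T$ and $d$, and need not be prefix-free.

LZ78 parses $y$ into $c=c(y)$ phrases. Each is the shortest word that is not an earlier phrase, except that the last may be incomplete. We use the original code length of [4]:
$$LZ(y)=\sum_{j=1}^{c}\lceil\log(jK)\rceil,\qquad \log c!\le LZ(y)\le\log c!+c\log(2K).$$
Recall that $c=O(n/\log n)$ and $Z:=\sum_{y\in\mathcal Y^n}2^{-LZ(y)}\le1$. Define
$$U(y)=2^{-LZ(y)}/Z,\qquad \Lambda(x)=-\log U(S(x)).$$
Since $Z\le1$,
$$S(x)\text{ contains }M\text{ words with }LZ\le b\quad\Longrightarrow\quad\Lambda(x)\le b-\log M.\tag{1}$$

For $\ell\mid n$, put $N=n/\ell$ and
$$\beta=\ell\kappa/\log n.$$
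An *$\ell$-type class* is an orbit under permutations of the $N$ consecutive $\ell$-blocks. Call $d$ *$\ell$-invariant* if it is unchanged when the same block permutation is applied to $x$ and $y$. Call $\ell$ *admissible* if $\ell\mid n$ and $K^\ell\le n/\log^6n$. For $X$ uniform on $T$, put
$$R(T)=-\log\max_y\Pr\{y\in S(X)\}.$$

**The known converse.** Merhav [1] assumes that $d$ depends only on the first-order joint type, which implies $\ell$-invariance. He proves
$$L(x)\ge\Lambda(x)-n\Delta_n(\ell)-\epsilon\log n$$
for all but a fraction $2n^{-\epsilon}$ of the codewords serving an $\ell$-type class. For $J=K$, his slack $n\Delta_n(\ell)$ is at least $n/\ell+2\beta n\kappa$. It is therefore linear in $n$ for fixed $\ell$, and $\Omega(n/\sqrt{\log n})$ for every $\ell$. His two-stage extension [3] counts source sequences instead of codewords, under the same assumption on $d$.

**Known achievability.** For arbitrary $d$, [1] gives a prefix-free code with $L(x)\le\Lambda(x)+(2+\epsilon)\log n+O(1)$ for every $x$. The same overhead appears in [3, Lemma 1].

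**Related lossless results.** Ziv's inequality bounds the redundancy of LZ78 against order-$\ell$ models by $O(n(\ell+\log\log n)/\log n)$ [6, 7, 8]. Such a bound can be inserted into the argument of [1], so I regard it as the baseline for the converse. For fixed memoryless and Markov sources, the redundancy is $O(n/\log n)$ [10, 11]. Gańczorz [9] constructs strings on which dictionary compressors exceed the order-$\ell$ Markov empirical entropy by $\Omega(n\ell/\log n)$.

## 2. New results

**Theorem 1 (converse).** Let $\ell$ be admissible, $d$ be $\ell$-invariant, and $T$ be an $\ell$-type class. For every code for $T$ and every $t>0$,
$$L(x)\ge\Lambda(x)-\frac{\beta}{4-2\beta}\,n\kappa-O\!\left(\frac{n\log(2\ell)}{\log n}\right)-t$$
for all but a fraction $2^{1-t}+2^{-n/\log^4n}$ of the $x\in T$.

If the term containing $\beta$ is doubled, the exceptional fraction is at most $2^{1-t}$, whether one counts source sequences or codewords.

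**Theorem 2 (sharpness of the converse).**

(a) Fix $r>0$. For every $\ell$-invariant $d$ and every $\ell$-type class $T$ with $R(T)\ge rn$, some fixed-length code has $\Lambda(x)-L(x)=\Omega(rn/\log n)$ for almost all $x\in T$.

(b) Let $\mathcal X=\mathcal Y$, with Hamming distortion and $D=0$. Let $\ell\to\infty$ be admissible. There are an $\ell$-type class and a fixed-length code such that, on almost all of the class,
$$\Lambda(x)-L(x)\ge(1-o(1))\frac{\beta}{4+2\beta}\,n\kappa .$$
If $\ell=\frac2r\log_Kn+e_n$, with a fixed integer $r\ge3$, $e_n\to\infty$ and $e_n=o(\log n)$, then $4+2\beta$ can be replaced by $4-2\beta$.

Thus, for $J=K$ and admissible $\ell$, the smallest slack valid on a majority of every class is $\Theta(n\ell/\log n)$. When $\ell\to\infty$ and $\ell=o(\log n)$, it equals
$$\left(\tfrac14+o(1)\right)\frac{n\ell\log^2K}{\log n}.$$
The leading term of Theorem 1 is also attained at $\beta=\frac23,\frac12,\frac25,\dots$

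**Theorem 3 (optimal achievability).** For every $d$, some prefix-free code for $\mathcal X^n$ satisfies
$$L(x)\le\Lambda(x)+\tfrac32\log n+\tfrac32\log\log n+O(1)\qquad\text{for all }x.$$
For some $d$, every prefix-free code has $\max_x(L(x)-\Lambda(x))\ge\frac32\log n+\frac32\log\log n-O(1)$.

For the next result, let a deterministic automaton with $s$ states read the pairs $(x_i,y_i)$. An *$s$-state distortion* is an arbitrary function of the counts of the triples (state, $x_i$, $y_i$). This includes sliding-window distortions. The class in [1, 3] is the case $s=1$.

**Theorem 4 (distortion with memory).** For every $s$-state distortion, every $\ell\mid n$, every code for an $\ell$-type class and every $t>0$,
$$L(x)\ge\Lambda(x)-O\!\left(\frac{n\ell}{\log n}+n\sqrt{\frac{\log s}{\log n}}\right)-t$$
on all but a fraction $2^{1-t}$ of the class. The slack is thus $o(n)$ when $\ell+\log s=o(\log n)$. For $J=K$ and any fixed $\alpha>0$, no $o(n)$ slack is valid for all $s\le n^\alpha$, even when $\ell=1$.

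The inequality $\Lambda(x)\le\min_{y\in S(x)}LZ(y)$ always holds. Merhav suggests that the difference can be large [1, 2, 3], but I know of no proof of a gap in rate. For stationary ergodic sources, the minimum already attains the rate-distortion function [12].

**Theorem 5 (a linear gap).** Consider binary Hamming distortion at any level $0<D<\frac12$, and put $R_D=1-h_2(D)$. There is $\delta_D>0$ such that, for infinitely many $n$, some $x$ satisfies
$$\Lambda(x)\le(1+o(1))\frac{nR_D}2,\qquad \min_{y\in S(x)}LZ(y)\ge(1+\delta_D)\frac{nR_D}2 .$$

The lower bounds concern the ensemble $U$. If $U$ is abandoned, type covering or mixture codebooks in the style of [5] give a smaller gap to $R(T)$. I do not determine the leading constant for bounded $\ell$ or for every fixed $\beta$, nor whether the square root in Theorem 4 is optimal.

Auxiliary symbols below are local to each proof.

## 3. Proof of Theorem 1

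The first lemma is the double-counting argument of [1, 3].

**Lemma 6.** Let $d$ be $\ell$-invariant, $X$ be uniform on an $\ell$-type class $T$, and $R=R(T)$. Let $T'$ be the $\ell$-type class of a word attaining the maximum that defines $R$.

1. For every code, $L\le R-t$ holds for at most a fraction $2^{1-t}$ of $T$, and for at most that fraction of the codewords used.
2. Every $x\in T$ has $|S(x)\cap T'|=2^{-R}|T'|$. A uniform member of $S(X)\cap T'$ is uniform on $T'$.
3. There is a code of fixed length $R+\log n+O(1)$.

*Proof.* Fewer than $2^{R-t+1}$ strings have length at most $R-t$. Each codeword serves at most a fraction $2^{-R}$ of $T$, so at least $2^R$ codewords are used. This proves part 1.

By invariance, the bipartite graph $\{(x,y)\in T\times T':y\in S(x)\}$ is biregular of density $2^{-R}$. This proves part 2. Hence $\lceil2^R\ln(2J^n)\rceil$ independent uniform members of $T'$ cover $T$ with probability at least $1/2$, which proves part 3. ∎

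The main work is the following estimate.

**Proposition 7.** Let $\ell$ be admissible and $T'\subseteq\mathcal Y^n$ be an $\ell$-type class. All but a fraction $2^{-2n/\log^4n}$ of the $y\in T'$ satisfy
$$LZ(y)\le\log|T'|+\frac{\beta}{4-2\beta}\,n\kappa+O\!\left(\frac{n\log(2\ell)}{\log n}\right).$$
With the middle term doubled, every $y\in T'$ satisfies it.

The idea is as follows. Put $a=\ell\kappa$ and let $\mu$ be the entropy per block. A phrase boundary in a block of information $h$ wastes at most $\min(h,a-h)$ bits. By the inspection paradox, boundaries favour blocks with large $h$, so the mean waste is at most about $a-\mu$. The number of phrases is proportional to $\mu$, and $\mu(a-\mu)\le a^2/4$.

*Proof.* Let $P$ be the block distribution of $T'$. Put
$$a=\ell\kappa,\qquad\mu=H(P),\qquad\rho=\max(\mu/a,\,1/\log n).$$
Let $Y$ be an infinite concatenation of independent blocks $B_i\sim P$. The *information* of $B_i$ is $h_i=-\log P(B_i)$.

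Let $\mathcal E=\{Y_1^n\in T'\}$. Given $\mathcal E$, the word $Y_1^n$ is uniform on $T'$ and $\sum_{i\le N}h_i=N\mu$. The standard bound $\Pr(\mathcal E)\ge(N+1)^{-K^\ell}$ [13, Lemma 2.3] gives
$$N\mu-\log|T'|=-\log\Pr(\mathcal E)=O(n/\log^5n).\tag{2}$$

Parse the infinite sequence $Y$, with phrase ends $0=t_0<t_1<\cdots$. All phrases are distinct, and $c(Y_1^n)>m$ exactly when $t_m<n$. Phrase $j$ ends in block $b_j=\lceil t_j/\ell\rceil$, leaving $r_j=b_j\ell-t_j$ letters of that block. Put $q_0=G_0=0$ and, for $j\ge1$,
$$p_j=\min\{h_{b_j},(\ell-r_j)\kappa\},\qquad q_j=\min\{h_{b_j},r_j\kappa\},\qquad G_j=\sum_{i\le b_j}h_i-q_j.$$
The sequence $G_j$ is nondecreasing. On $\mathcal E\cap\{t_m<n\}$ we have $G_m\le N\mu$.

Call phrase $j$ *regular* if its length lies in $[\ell,\log^3n]$. In that case $b_j>b_{j-1}$, and we put
$$A_j=q_{j-1}+\sum_{b_{j-1}<i<b_j}h_i,\qquad I_j=A_j+p_j.$$
Let $f(h)=\min\{a/2,(a-h)_+\}$, a nonincreasing function. Since $p_j,q_j\le h_{b_j}$ and $p_j+q_j\le a$, we have $p_j+q_j-h_{b_j}\le f(h_{b_j})$. Therefore, for regular $j$,
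$$G_j-G_{j-1}=A_j+h_{b_j}-q_j\ \ge\ \max\{A_j,\ I_j-f(h_{b_j})\}.\tag{3}$$

*Step 1: few phrases have small $I_j$.* We show that, for every real $v$,
$$\#\{\text{regular }j:I_j\le v\}\le W2^v,\qquad\text{where }\log W=O(\log(2\ell/\rho)).\tag{4}$$

Put $\eta=-\log\max P$ and $\Gamma=1+\min(1/\eta,\log^3n)$. Consider strings of at most $\log^3n$ blocks whose total information lies in $(z-1,z]$. Any block sequence has at most $\Gamma$ prefixes of this kind. Their probabilities therefore sum to at most $\Gamma$, so there are at most $\Gamma2^z$ of them. Summing over unit intervals, at most $2\Gamma2^z$ strings of at most $\log^3n$ blocks have information at most $z$.

A regular phrase consists of a block suffix of length $r_{j-1}$, some whole blocks, and a block prefix of length $\ell-r_j$. Fix these two lengths and the integers $v_1=\lceil q_{j-1}\rceil$ and $v_2=\lceil p_j\rceil$. There are at most $\ell^2(a+2)^2$ choices.

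The suffix has at most $2^{v_1}$ possible values: either $r_{j-1}\kappa\le v_1$, or it comes from a block of probability at least $2^{-v_1}$. Likewise the prefix has at most $2^{v_2}$ values. If $I_j\le v$, the whole blocks have information at most $v-v_1-v_2+2$. Since phrases are distinct, the count in (4) holds with $W=8\ell^2(a+2)^2\Gamma$.

Finally, $\delta:=1-\max P\le\eta$, so $\mu\le h_2(\delta)+\delta a\le3a\sqrt\eta$. Hence $\Gamma\le10\rho^{-3}$, which proves (4).

*Step 2: a deterministic inequality.* Fix an integer $m\in[n/\log^2n,\,n]$ and put $u=\log m-\log(W(a+2))$. Let $\sigma_j$ be the first $i>b_{j-1}$, if any, with
$$q_{j-1}+h_{b_{j-1}+1}+\dots+h_i>u.$$
Put $\xi_j=f(h_{\sigma_j})$ if $\sigma_j\le b_j$, and $\xi_j=0$ otherwise. Suppose $t_m<n$, and split the first $m$ phrases into three groups.

- *Regular phrases with $I_j>u$.* Either $A_j>u$ or $\sigma_j=b_j$. In both cases (3) gives $G_j-G_{j-1}\ge u-\xi_j$.
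- *Regular phrases with $I_j\le u$.* The increment falls short of $u$ by at most $u-I_j+a/2$. Integrating (4) over $v\le u$, the total shortfall is at most $W2^u(\log e+a/2)\le m$.
- *Irregular phrases.* There are at most $K^\ell+n/\log^3n$ of them. Each falls short of $u$ by at most $\log n$, for a total of at most $2m$.

So, on $\mathcal E\cap\{c(Y_1^n)>m\}$,
$$N\mu\ge m(u-3)-\sum_{j\le m}\xi_j.\tag{5}$$

*Step 3: the inspection paradox.* For any level $z$, let $\sigma$ be the first $i\ge1$ with $h_1+\dots+h_i>z$. A nonincreasing and a nondecreasing function of $h_i$ have nonpositive covariance. Conditioning on the earlier blocks gives
$$\begin{aligned}\mathbb E[f(h_\sigma);\sigma<\infty]&=\sum_i\mathbb E\big[1\{\sigma\ge i\}\,f(h_i)\,1\{h_i>z-h_1-\dots-h_{i-1}\}\big]\\&\le\mathbb Ef(h_1)\sum_i\Pr\{\sigma=i\}\le\mathbb Ef(h_1).\end{aligned}$$
Since $\Pr\{h_1>a+z\}\le2^{-z}$, we have $\mathbb E(a-h_1)_+\le a-\mu+\log e$. Thus $\mathbb Ef(h_1)\le\pi+2$, where $\pi=\min(a/2,\,a-\mu)$.

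Each $b_j$ is a stopping time for the block sequence, and $q_j,\xi_j$ are determined at time $b_j$. The blocks after $b_{j-1}$ are independent of the past. So $\xi_j\in[0,a/2]$ has conditional mean at most $\pi+2$ given the blocks up to $b_{j-1}$. By the Azuma–Hoeffding inequality,
$$\sum_{j\le m}\xi_j\le m(\pi+3)\tag{6}$$
except with probability $e^{-8m/a^2}\le e^{-8n/\log^4n}$. By (2), the failure probability given $\mathcal E$ is at most $2^{-2n/\log^4n}$.

If we instead take $\pi=a/2$, then (6) always holds.

*Step 4: choice of $m$.* Take either value of $\pi$, and put
$$\lambda=\log(W(a+2))+6=O(\log(2\ell/\rho))=O(\log\log n).$$
Let $m$ be the least integer with $m\ge n/\log^2n$ and $m(\log m-\pi-\lambda)>N\mu$. Since $\pi\le\frac12\log n$, either $m=\lceil n/\log^2n\rceil$ or
$$m\le1+\frac{N\mu}{\log n-\pi}\left(1+O\!\left(\frac{\log\log n}{\log n}\right)\right).\tag{7}$$
In both cases $m=O(\rho n/\log n)$, so Step 2 applies. On $\mathcal E$, inequalities (5) and (6) force $c(Y_1^n)\le m$.

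In the first case $LZ=O(n/\log n)$ and we are done. In the second, minimality of $m$ gives
$$LZ\le m\log m+O(m)\le N\mu+m\pi+O(m\lambda).$$
Because $\rho\log(1/\rho)\le1$, we have $m\lambda=O(n\log(2\ell)/\log n)$. By (7),
$$m\pi\le\frac{N\mu\pi}{\log n-a/2}+O\!\left(\frac{n\ell\log\log n}{\log^2n}\right).$$
The last error is also $O(n\log(2\ell)/\log n)$, since $\ell\le\log n$.

For $\pi=\min(a/2,a-\mu)$ we have $\mu\pi\le a^2/4$, and
$$\frac{Na^2/4}{\log n-a/2}=\frac{\beta}{4-2\beta}\,n\kappa.$$
For $\pi=a/2$ we have $\mu\pi\le a^2/2$. Together with (2), this proves both assertions. ∎

*Proof of Theorem 1.* Take $T'$ from Lemma 6, and write the bound of Proposition 7 as $\log|T'|+\Delta$. By Lemma 6(2) and Markov's inequality, for all but a fraction $2^{-n/\log^4n}$ of the $x\in T$, at least half of $S(x)\cap T'$ satisfies that bound. For these $x$, (1) gives $\Lambda(x)\le R+\Delta+1$. With the doubled term, this holds for every $x\in T$. Now apply Lemma 6(1). ∎

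## 4. Proof of Theorem 3

The coefficient $3/2$ arises because $U$ has entropy of order only $\sqrt n\log^{3/2}n$. Put $\nu=\sqrt{n\log n}$ and $\gamma=-\log(1-\frac1{2K})$.

**Lemma 8.**

1. $\sum_y2^{-LZ(y)+\gamma(c(y)-1)}\le1$.
2. $\log(1/Z)=O(\nu)$.
3. $H(U)=O(\nu\log n)$.
4. For some constant $\delta>0$, the words with $U(y)\le2^{-\delta\nu\log n}$ have total $U$-mass $1-o(1)$.

*Proof.* (1) After $j-1$ phrases, there are $(K-1)j+1$ candidates for the next complete phrase. Choose each phrase uniformly among its candidates and truncate at length $n$. A word $y$ then has probability at least $\prod_{j\le c(y)}((K-1)j+1)^{-1}$. The ratio $((K-1)j+1)/(Kj)$ equals 1 for $j=1$ and is at most $2^{-\gamma}$ for $j\ge2$. Summing over $y$ proves the claim.

(2) Let $p=\lceil\sqrt{n/\log n}\rceil$, and let $0$ denote a fixed letter. Start with the phrases $0,0^2,\dots,0^p$. Choose phrase $p+i$ uniformly among the $(K-1)i+1$ candidates that begin with $0^p$, and truncate at length $n$. Each resulting word has $p<c\le p+n/p+1$. Its probability is at most
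$$\frac1{(c-1-p)!}\le\frac{n^{p+1}}{c!}\le n^{p+1}(2K)^c\,2^{-LZ(y)}=2^{O(\nu)}2^{-LZ(y)}.$$
Summing gives $1\le2^{O(\nu)}Z$.

(3) Part 1 and Jensen's inequality give $\gamma(\mathbb E_Uc-1)\le\log(1/Z)$. So $H(U)\le\mathbb E_U LZ\le\log(2Kn)\,\mathbb E_Uc=O(\nu\log n)$.

(4) Generate phrase $j$ by choosing a uniform pointer in $\{0,\dots,j-1\}$ and appending a uniform letter, where phrase 0 is empty. The parse of $y$ occurs with probability at least $2^{-LZ(y)}$. These events are disjoint for distinct $y\in\mathcal Y^n$.

If $c(y)\le\epsilon\nu$, some phrase has length at least $p=\lceil n/(\epsilon\nu)\rceil$. There is then a pointer chain $0<j_1<\dots<j_p\le n$. Hence
$$\sum_{c(y)\le\epsilon\nu}2^{-LZ(y)}\le\sum_{j_1<\dots<j_p\le n}\frac1{j_1\cdots j_p}\le\frac{(1+\ln n)^p}{p!}=2^{-(1-o(1))\nu/(2\epsilon)}.$$
By part 2, this is $o(Z)$ for a small constant $\epsilon$. Every other word has $-\log U(y)\ge\log c(y)!-O(\nu)=\Omega(\nu\log n)$. ∎

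**Upper bound.** We use exponential clocks, as in the functional representation of Li and El Gamal [14]. Let $E_y$ be independent exponential variables of mean 1. Ordering words by $E_y/U(y)$ produces the i.i.d. codebook of [1] with repetitions deleted. Only the entropy coding will differ.

Put $w(y)=\min\{1,U(y)/E_y\}$. Then
$$\mathbb Ew(y)\le\int_0^1\min\{1,U(y)/z\}\,dz=U(y)\left(1+\ln\frac1{U(y)}\right).$$
So $\sum_yw(y)\le4(1+H(U))$ with probability at least $3/4$.

The variable $\min_{y\in S(x)}E_y/U(y)$ is exponential with rate $U(S(x))$. By a union bound, with probability at least $3/4$, every $x$ has
$$\max_{y\in S(x)}w(y)\ge U(S(x))/\ln(4J^n).$$

Fix clocks with both properties. By Kraft's inequality, there is a prefix-free code giving $y$ the length $\lceil\log(4(1+H(U))/w(y))\rceil$. Encoding the first codebook word in $S(x)$ gives
$$L(x)\le\Lambda(x)+\log\ln(4J^n)+\log(1+H(U))+3.$$
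Lemma 8(3) completes the upper bound.

**Lower bound.** We use the standard random set-cover example at many scales at once. Put $\omega=\delta\nu\log n$, with $\delta$ from Lemma 8(4). To each level $j=1,\dots,\lfloor\omega/2\rfloor$ assign its own $F=\lfloor J^n/n\rfloor$ source words. For $x$ at level $j$, put each $y$ in $S(x)$ independently with probability $2^{-j}$. For all other $x$, put $S(x)=\mathcal Y^n$. Two properties hold with probability $1-o(1)$.

First, every $x$ at level $j$ has $U(S(x))\ge2^{-j-2}$. Indeed, the words in Lemma 8(4) contribute independent terms of size at most $2^{-\omega}$, with total mean at least $2^{-j-1}$. The Chernoff bound gives failure probability at most $\exp(-2^{\omega-j-4})=o(J^{-n})$.

Second, for each $j$, no list of $\lfloor n2^{j-2}\rfloor$ reproductions meets every set at level $j$. A fixed list misses a given set with probability at least $(1-2^{-j})^{n2^{j-2}}\ge2^{-n/2}$. It therefore meets all $F$ sets with probability at most $\exp(-F2^{-n/2})$. As $\omega=o(n)$, there are only $\exp(2^{o(n)})$ lists.

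Fix such sets, and define $d$ so that they are its distortion balls. Suppose a prefix-free code has $L\le\Lambda+r$ everywhere. The number $M_j$ of its codewords of length at most $j+2+r$ is then at least $n2^{j-2}$. Hence
$$\lfloor\omega/2\rfloor\,n\,2^{-r-4}\le\sum_jM_j2^{-(j+2+r)}\le2\sum_{\text{codewords}}2^{-\text{length}}\le2.$$
So $r\ge\log(n\omega)-O(1)=\frac32\log n+\frac32\log\log n-O(1)$. ∎

## 5. Proof of Theorem 2

**Part (a).** Let $X$ be uniform on $T$, $R=R(T)$ and $c_0=R/(2\log(2Kn))$. Words with $c\le c_0$ have $LZ\le R/2$, so there are at most $2^{R/2}$ of them. With probability at least $1-2^{-R/2}$, none lies in $S(X)$.

By Lemma 8(1), the other words contribute at most $2^{-R-\gamma(c_0-1)}$ to the expectation of $\sum_{y\in S(X)}2^{-LZ(y)}$. Markov's inequality and Lemma 8(2) now give
$$\Lambda(X)\ge R+\gamma c_0/2-O(\nu)$$
with probability $1-o(1)$. Compare this with the code of Lemma 6(3). ∎

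For the remaining lower bounds, a *dictionary* is a prefix-closed set of words, and its size is its number of nonempty words. All phrases of $y$ lie in a dictionary of size at most $c(y)$. Listing the children of each node in breadth-first order shows that
$$\#\{\text{dictionaries of size}\le c\}\le2^{K(c+1)}.\tag{8}$$

**Part (b).** Here $\Lambda(x)=LZ(x)+\log Z\ge LZ(x)-O(\nu)$. We use a source made of squares $ww$, tuned so that a phrase just fails to cover one more square.

*Parameters.* Fix a small $\epsilon>0$ and put
$$\zeta=\frac{\epsilon}{1+\epsilon},\qquad\theta=\frac1\zeta\left(2+\frac{2K+3}\epsilon\right),\qquad k=\lfloor\ell/2\rfloor.$$
Let $m$ be the least positive integer with $(m+1)k\kappa\ge\log(n/m)+\theta$. Since $2k\kappa<\log n$, we have $m\ge2$. Minimality gives
$$mk\kappa\le\log(n/m)+\theta+1,\qquad\text{so}\qquad m\le(2+o(1))/\beta.\tag{9}$$

By continuity, there is a distribution $P$ on $\mathcal Y$ whose Rényi entropy $H'=-\frac1\epsilon\log\sum_bP(b)^{1+\epsilon}$ satisfies
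$$(m+1)kH'=\log(n/m)+\theta.\tag{10}$$
By (9), $(m+1)k(\kappa-H')\le k\kappa+1$. In particular, $H'\ge\kappa/2$ and $kH'\ge\theta$ for large $n$.

Let $H\ge H'$ be the Shannon entropy of $P$, and let $V=\log(KP(A))$ with $A\sim P$. Since $V\le\kappa$, Taylor's theorem gives
$$\epsilon(\kappa-H')=\log\mathbb E2^{\epsilon V}\le\epsilon(\kappa-H)+O(\epsilon^2\,\mathbb EV^2).$$
Also $\mathbb EV^2=O(\sum_b(P(b)-1/K)^2)=O(\kappa-H)$, by Pinsker's inequality. Therefore $H-H'=O(\epsilon(\kappa-H'))$, and
$$(m+1)k(H-H')=O(\epsilon k).\tag{11}$$

*The source.* Let $w_1,\dots,w_N$ be independent with law $P^k$. Block $i$ of $X$ is $w_iw_i$, followed by one fixed letter if $\ell$ is odd. Mark the last letter of the first copy of each $w_i$.

A phrase containing $g\ge2$ marks contains a full copy of each of the corresponding $g$ words. So the phrase and its starting position modulo $\ell$ determine those words.

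*Counting phrases.* Put $c_0=\lfloor N/(m+\epsilon)\rfloor$. We claim that
$$\Pr\{c(X)\le c_0\}\le2^{-c_0}.\tag{12}$$
Fix a dictionary of size at most $c_0$. Fix also the numbers $g_1,\dots,g_{c_0}$ of marks in successive phrases, padded with zeros, so that $\sum g_j=N$.

If $g_j>m$, the corresponding tuple of words must lie in a fixed set of size at most $c_0\ell\le n/m$. By Hölder's inequality and (10), this has probability at most
$$\big((n/m)\,2^{-g_jkH'}\big)^\zeta\le2^{-\zeta\theta(g_j-m)}.$$
These tuples are independent. Put $Q=\sum_j(g_j-m)_+$. Since $\sum_j(g_j-m)\ge\epsilon c_0$, we have $Q\ge\epsilon c_0$ and $2Q\ge\sum_j|g_j-m|$. The joint probability is thus at most
$$2^{-\zeta\theta Q}\le2^{-(2K+3)c_0}\prod_j2^{-|g_j-m|}.$$
The product sums to at most $3^{c_0}$ over all $(g_j)$. Together with (8), this proves (12).

*A type class.* By Chebyshev's inequality, the self-information of $X$ is at most $NkH+n^{2/3}$ with probability $1-o(1)$. This event is a union of $\ell$-type classes. Each has size at most $2^{NkH+n^{2/3}}$, and $X$ is conditionally uniform on each. By (12), one of them has $c(x)>c_0$ for almost all its members. Encode that class by enumeration.

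By (10) and (11), for large $n$,
$$\log c_0=(m+1)kH'-o(k)\ge(m+1)kH-O(\epsilon k).$$
Using $N\le(c_0+1)(m+\epsilon)$, almost all members satisfy
$$\Lambda(x)-L(x)\ge c_0(\log c_0-2)-NkH-O(n^{2/3})\ge(1-O(\epsilon))\,c_0kH'.$$
Now $c_0k\sim n/(2(m+\epsilon))$, and (10) gives $H'\sim2\kappa/((m+1)\beta)$. The gap is therefore at least
$$(1-O(\epsilon))\frac{n\kappa}{m(m+1)\beta}.\tag{13}$$

By (9), $m(m+1)\beta\le(1+o(1))(4+2\beta)/\beta$. In the special case of the theorem, $m\le r-1$ for large $n$ and $\beta\to2/r$. Then $m(m+1)\beta\le2(r-1)+o(1)=(4-2\beta)/\beta+o(1)$. Let $\epsilon\to0$ sufficiently slowly. ∎

## 6. Proof of Theorem 4

Let $b$ be the least positive multiple of $\ell$ with $b\ge\sqrt{\log s\,\log n}$. It suffices to obtain slack $O(nb/\log n)$. If $(JK)^b>\sqrt n$, this is trivial because $\Lambda=O(n)$. So assume $(JK)^b\le\sqrt n$.

Let $G$ permute the first $M=\lfloor n/b\rfloor$ blocks of length $b$ and fix the remaining tail. An $\ell$-type class is a union of $G$-orbits, so we may take $X$ uniform on one orbit. Define
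$$\iota(x,y)=\log\frac{|Gx|\,|Gy|}{|G(x,y)|}.$$
This is constant on each orbit $\Omega$ of pairs. There are at most $A=\sqrt n\,(n+1)^{\sqrt n}$ such orbits.

For fixed $y$ and $\Omega$, double counting gives $\Pr\{(X,y)\in\Omega\}\le2^{-\iota(\Omega)}$. Let $Y$ be the code's reproduction of $X$. Summing over the orbits $\Omega$ and over the strings of length at most $\iota(\Omega)-\log A-t$ gives
$$\Pr\{L(X)\le\iota(X,Y)-\log A-t\}\le2^{1-t}.$$
Since $\log A=O(\sqrt n\log n)$, it remains to prove
$$\Lambda(x)\le\iota(x,y)+O(nb/\log n)\qquad\text{whenever }y\in S(x).\tag{14}$$

Run the automaton on $(x,y)$, and label each block by its entry and exit states. The subgroup $G'$ of label-preserving permutations has index at most $s^{2M}$. Applying a member of $G'$ to $(x,y)$ preserves the states at all block boundaries. It therefore preserves the counts of triples, and hence $d$.

Let $G_x$ be the stabilizer of $x$. Then $S(x)$ contains the orbit $(G'\cap G_x)y$, whose size is at least
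$$s^{-2M}|G_xy|=s^{-2M}|G(x,y)|/|Gx|.$$
Apply the last assertion of Proposition 7 at length $Mb$. The tail adds at most $b$ phrases, so every word of $Gy$ has $LZ\le\log|Gy|+O(nb/\log n)$. Since $M\log s\le nb/\log n$, (1) gives (14).

For the final assertion, take an even block length $2k$ dividing $n$, with $2k\kappa/\log n$ tending to a constant in $(0,\min(\alpha,1))$. Let $y(x)$ replace each $2k$-block of $x$ by the square of its first half. Put $S(x)=\{y(x)\}$. An automaton with $O(kK^k)\le n^\alpha$ states detects every violation of $y=y(x)$.

Let $X$ be i.i.d. with the law $P$ of Section 5, for block length $2k$ and a small fixed $\epsilon$. Then $y(X)$ is the source studied there. With probability $1-o(1)$, it lies in a fixed set of at most $2^{nH/2+n^{2/3}}$ words. A code can index this set, using a flag bit for all other words. Yet the calculation leading to (13) gives $\Lambda(X)\ge nH/2+\Omega_\alpha(n)$ with probability $1-o(1)$. By averaging, some 1-type class has this linear gap on almost all its members. ∎

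## 7. Proof of Theorem 5

Constants here may depend on $D$. Fix $\theta$ with $R_D<\theta<\min(1,2R_D)$. Let $k\to\infty$, and put $N=\lfloor k^32^{\theta k}\rfloor$ and $n=2kN$. Let
$$X=w_1w_1\,w_2w_2\cdots w_Nw_N,$$
with the $w_i$ independent and uniform on $\{0,1\}^k$. We show that both inequalities hold with probability $1-o(1)$.

### The upper bound on $\Lambda$

We construct many reproductions with about one phrase per block. Put
$$r=\lfloor Dk-\sqrt k\rfloor,\qquad A=2^{-(1-\theta)k}\binom kr=2^{(\theta-R_D+o(1))k}.$$
Select each $k$-bit word independently with probability $2^{-(1-\theta)k}$. The Chernoff bound gives a set $\mathcal C$ with $|\mathcal C|\le2^{\theta k+1}$ that has at least $A/2$ members at distance exactly $r$ from every word.

*Preparing the dictionary.* Put $s=\lceil4\log k\rceil$. For $v\in\mathcal C$, let $v^\circ$ be $vv$ with its first $s+1$ letters deleted. Call the words $0^j1v^\circ$, for $0\le j\le s$, *stems*. They form a prefix-free set.

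Let $\mathcal D$ consist of all nonempty prefixes of the stems and of $0^{s+2k}$, together with one word $0^{s+i}1$, where $1\le i\le2k$. Choose $i$ so that the total length of $\mathcal D$ is $2kN_0$ for an integer $N_0$. This total length is $O(sk^22^{\theta k})=o(N)$.

The concatenation of $\mathcal D$ in order of length parses into exactly the words of $\mathcal D$. None of them properly extends a stem.

*Choosing the reproductions.* For $i>N_0$, choose $v_i\in\mathcal C$ independently and uniformly at distance $r$ from $w_i$. Averaged over $X$, the $v_i$ are i.i.d., and each value has probability at most $2^{-k}\binom kr\cdot2/A=2^{1-\theta k}$. Each value is thus used at most $2k^3$ times in expectation.

By the Chernoff bound and a union bound, with probability $1-o(1)$ no value is used more than $k^4$ times. By Markov's inequality, almost every $X$ admits at least $\frac12(A/2)^{N-N_0}$ choices with this property.

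For such a choice, start $y$ with the concatenation of $\mathcal D$. For $i=N_0+1,\dots,N$, append
$$0^{\,s-|z_{i-1}|}\,1\,v_i^\circ\,z_i .$$
Here $z_{N_0}$ is empty, and $z_i$ is the first nonempty word, ordered by length and then lexicographically, that makes the appended word a new phrase. All proper prefixes of the appended word are earlier phrases, so it is exactly one phrase. Each stem is used at most $k^4\le2^s$ times, so $|z_i|\le s$. Finally, delete $z_N$.

For $i>N_0$, block $i$ of $y$ is $z_{i-1}0^{s-|z_{i-1}|}1v_i^\circ$, which has length $2k$. Hence different choices give different words $y$, and
$$d(X,y)\le o(N)+N(2r+s+1)\le nD.$$
Also $c(y)\le(1+o(1))N$, so $LZ(y)\le(\theta+o(1))kN$. By (1),
$$\Lambda(X)\le(\theta+o(1))kN-(N-N_0)\log(A/2)+1=(R_D+o(1))\,n/2.$$

### The lower bound on the minimum

Put $\psi(\lambda)=1-\log(1+2^{-\lambda})$. This function is strictly concave, with $\psi(0)=0$. At $\lambda_0=\log\frac{1-D}D$ we have $\psi'(\lambda_0)=D$ and $\psi(\lambda_0)=R_D+\lambda_0D$.

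Call two positions *twins* if they are the two copies of one bit of some $w_i$. Fix a dictionary of size at most $N$. Fix an interval of $2k\tau$ positions, of which $2k\sigma$ have their twin outside the interval. Let $2k\varepsilon$ be the expected distance from $X$, restricted to the interval, to the nearest dictionary word of that length.

For a fixed word, consider $\mathbb E\,2^{-(\lambda/2)\cdot\text{distance}}$. Each twin pair inside the interval contributes a factor at most $2^{-\psi(\lambda)}$. Each remaining position contributes a factor $2^{-\psi(\lambda/2)}$. Jensen's inequality and a sum over the dictionary give
$$2^{-\lambda k\varepsilon}\le N\,2^{-k(\tau-\sigma)\psi(\lambda)-2k\sigma\psi(\lambda/2)}.$$
Thus, for each fixed $\lambda>0$, uniformly over intervals and dictionaries,
$$\varepsilon\ge\Phi(\lambda,\tau)+\sigma\,\frac{2\psi(\lambda/2)-\psi(\lambda)}\lambda-o(1),\qquad\Phi(\lambda,\tau)=\frac{\tau\psi(\lambda)-\theta}\lambda.\tag{15}$$
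The coefficient of $\sigma$ is positive, and $\partial_\lambda\Phi(\lambda_0,\tau)=(\theta-\tau R_D)/\lambda_0^2$.

Choose $1<\tau_1<\theta/R_D<\tau_2<2$. In each of the following cases, (15) exceeds $\Phi(\lambda_0,\tau)$ by a positive constant for large $k$.

- If $\tau\le\tau_1$, use a fixed $\lambda_1>\lambda_0$ with $\Phi(\lambda_1,\tau_1)>\Phi(\lambda_0,\tau_1)$. Since $\psi(\lambda)/\lambda$ is decreasing, the gain only grows as $\tau$ decreases.
- If $\tau\ge\tau_2$, argue in the same way with a fixed $\lambda_2<\lambda_0$.
- If $\tau_1<\tau<\tau_2$, use $\lambda_0$. An endpoint at distance $u$ from the nearest block boundary separates exactly $u$ twin pairs. The interval is longer than one block, so its two endpoints separate different pairs. Hence $\sigma\ge\operatorname{dist}(\tau,\mathbb Z)\ge\min(\tau_1-1,\,2-\tau_2)$.

So there is a constant $\delta\in(0,(\theta-R_D)/2)$ such that every interval satisfies
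$$\varepsilon\ge\tau D+\frac{\tau R_D-\theta+2\delta}{\lambda_0}.\tag{16}$$

Put $c_1=NR_D/(\theta-\delta)<N$. Fix a partition of the $n$ positions into at most $c_1$ intervals, each of a length that occurs in the dictionary. Sum (16) over the intervals, using $\sum\tau=N$. The sum of the nearest-word distances has mean at least
$$nD+2kc_1\delta/\lambda_0=nD+\Omega(n).$$
Changing one bit of one $w_i$ changes this sum by at most 2. By McDiarmid's inequality, the sum is at most $nD$ with probability $e^{-\Omega(n)}$.

By (8), there are $2^{O(N)}$ dictionaries, and there are $2^{O(N\log k)}$ partitions. Both numbers are $2^{o(n)}$. So, with probability $1-o(1)$, every $y\in S(X)$ has $c(y)>c_1$, and therefore
$$LZ(y)\ge(1-o(1))\,c_1\theta k=(1-o(1))\frac{\theta}{\theta-\delta}\cdot\frac{nR_D}2.$$
Take $\delta_D=\delta/\theta$. ∎
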